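# Full completeness of classical Kripke models, with one world

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilik, Lee and Herbelin proved constructively that every sequent valid in their classical Kripke models has a cut-free derivation. We strengthen this from provability to proofs. Soundness is a bijection between first-order classical derivations, modulo call-by-name βη-equality, and witnesses of validity that preserve ordinary binary relations. Its inverse is a cut-free completeness map. The proof is constructive, covers all connectives, and needs only models with one world. The theorem also holds over every connected frame, and dually for call-by-value. In ZFC, countable models suffice. As a consequence, binary logical relations characterise λ-definability over any infinite ground set at every simple type, which Plotkin proved for types of rank at most 2.

## 1. Introduction

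Ilik, Lee and Herbelin [1] prove constructive soundness and cut-free completeness of the sequent calculus LKμμ̃ of [2] for classical Kripke models. Composing the two gives cut elimination. Their Section 5 makes three further points:

- They do not prove that the output of this procedure is related by rewriting to its input.
- They conjecture that their models give call-by-name normalisation, and that the dual models give call-by-value.
- They report that the constructive completeness proof for Boolean models does not respect β-reduction, because it depends on an enumeration of formulas.

### Previous results

*Provability.* Krivine [3] proved constructive completeness for exploding Tarski models, which in effect have one world. See also Berardi–Valentini [4], Herbelin–Ilik [5] and Forster–Kirst–Wehr [6]. These theorems produce some derivation, without identifying it with the given evidence of validity.

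*Proofs.* Hofmann–Streicher [7] and Selinger [8] proved that categorical continuation semantics is complete for equality of propositional classical proofs. Laurent [9] proved full and faithful completeness for first-order classical logic in a game model. These results do not say which set-theoretic functions come from proofs.

*Definability by invariance.* For the simply typed λ-calculus over an infinite ground set, Plotkin [10] showed that invariance under binary logical relations characterises definability at rank at most 2. At higher ranks he used Kripke relations, as did Jung and Tiuryn [11]. Atkey [12] likewise uses Kripke relations to determine the parametric elements of ∀X.((X→X)→X)→(X→X→X)→X.

### What is new

Theorem 1 determines exactly which witnesses of validity are proofs, and gives a completeness map that recovers the proof. It addresses all three points above: the output is convertible to the input, the induced equality is exactly call-by-name or call-by-value, and one world suffices. Theorem 2 reduces the models to one fixed infinite cardinality. Corollary 3 removes the rank restriction from Plotkin's theorem. To my knowledge all three are new. The main new tool is Lemma 7.

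Several ingredients are borrowed. The interpretation of proofs is the usual continuation semantics [7, 8], and parametricity is due to Reynolds [13]. Section 3 uses patterns [14] and the standard hereditary substitution argument. The link between natural operations and ultrafilters goes back to Isbell [15]. Measuring terms in a numerical model follows Gandy [16]. Hofmann, Karbyshev and Seidl [17] extract strategies from second-order functionals that are parametric in a monad, a related idea. Lemma 9 is Krivine's theorem, proved as in [5, 6].

## 2. Definitions and results

Except where ZFC is specified, we reason intuitionistically with extensional functions. We use no choice principle, Markov's principle or fan theorem. "All sets" may be read as all sets of a universe closed under the constructions below.

### 2.1 Derivations

Fix a countable signature with decidable equality of symbols and at least one constant. A *context* Θ is a sequent with named formulas. It declares individual variables, *variables* a:A for the left formulas, and *covariables* α:A for the right formulas. Variables and covariables are called *hypotheses*.

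We write the derivations of [1, Table 1] as expressions. A *term* v has a distinguished right formula, and a *coterm* e has a distinguished left formula. A *command* c = ⟨v ∥ e⟩ is a cut and derives Θ itself.

| Rule | Terms | Coterms |
|---|---|---|
| axiom | a | α |
| activation | μα.c | μ̃a.c |
| → | λa.v | v·e |
| ∧ | (v₁,v₂) | πᵢe |
| ∨ | ιᵢv | [e₁,e₂] |
| ∀ | Λx.v | t·e |
| ∃ | (t,v) | Λ̃x.e |
| ⊤, ⊥ | ⋆ | tp |

As in [1], contraction is a cut against an axiom. A derivation is *cut-free* if every cut has an axiom as one premise and an axiom or introduction as the other.

The *covalues* are

E ::= α | v·E | πᵢE | [E₁,E₂] | t·E | Λ̃x.e | tp.

Call-by-name equality ≈ is the congruence generated by the following well-typed equations, with the usual freshness conditions.

**(μ)**
- ⟨μα.c ∥ E⟩ ≈ c[E/α] and ⟨v ∥ μ̃a.c⟩ ≈ c[v/a]
- v ≈ μα.⟨v ∥ α⟩ and e ≈ μ̃a.⟨a ∥ e⟩

**(β)**
- ⟨λa.v ∥ u·E⟩ ≈ ⟨v[u/a] ∥ E⟩
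- ⟨(v₁,v₂) ∥ πᵢE⟩ ≈ ⟨vᵢ ∥ E⟩
- ⟨ιᵢv ∥ [E₁,E₂]⟩ ≈ ⟨v ∥ Eᵢ⟩
- ⟨Λx.v ∥ t·E⟩ ≈ ⟨v[t/x] ∥ E⟩
- ⟨(t,v) ∥ Λ̃x.e⟩ ≈ ⟨v ∥ e[t/x]⟩

**(η)**
- v ≈ λa.μα.⟨v ∥ a·α⟩
- v ≈ (μα.⟨v ∥ π₁α⟩, μα.⟨v ∥ π₂α⟩)
- v ≈ μξ.⟨ι₁μα.⟨ι₂μβ.⟨v ∥ [α,β]⟩ ∥ ξ⟩ ∥ ξ⟩
- v ≈ Λx.μα.⟨v ∥ x·α⟩
- E ≈ Λ̃x.μ̃a.⟨(x,a) ∥ E⟩
- v ≈ ⋆ at ⊤, and v ≈ μα.⟨v ∥ tp⟩ at ⊥

**(ς)**
- ⟨v ∥ L[e]⟩ ≈ ⟨μα.⟨v ∥ L[α]⟩ ∥ e⟩, where L is one of u·□, πᵢ□, t·□, [□,e′], [E,□]

By (μ), terms and coterms correspond bijectively, up to ≈, to commands with one more hypothesis. We therefore state all results for commands.

### 2.2 Models

A *one-world model* M consists of:

- an algebra D for the function symbols;
- a set R of *answers*, the evidence that the world explodes;
- for each predicate P and tuple **d** from D, a set S_P(**d**), the evidence that P(**d**) is strongly refuted.

Relative to an assignment of individuals, define the evidence F(A) for forcing and S(A) for strong refutation:

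- F(A) = S(A)→R
- S(P(**t**)) = S_P(**t**), S(⊥) = 1, S(⊤) = ∅
- S(A→B) = F(A)×S(B)
- S(A∧B) = S(A)+S(B)
- S(A∨B) = S(A)×S(B)
- S(∀xA) = Σ_d S(A(d))
- S(∃xA) = (Σ_d F(A(d)))→R

When R and all S_P(**d**) are subsets of a singleton, these are the one-world models of [1].

In the clauses for →, ∧, ∨ and ∀, we use strong refutation of subformulas where [1] uses refutation. This affects the sets of evidence, and our theorems refer to the clauses above. It does not affect which formulas are forced. Indeed, write X^⊥ for "X implies explosion". Refutation is S^⊥⊥, and (X ∧ Y^⊥⊥)^⊥ is equivalent to (X ∧ Y)^⊥, so the two forcing relations agree by induction.

An *environment* γ ∈ Env_M(Θ) assigns an individual to each individual variable, an element of F(A) to each a:A, and an element of S(A) to each α:A. Soundness assigns ⟦c⟧ ∈ R, ⟦v⟧ ∈ F(A) and ⟦e⟧ ∈ F(A)→R as follows. We suppress γ, and brackets update it.

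- ⟦⟨v ∥ e⟩⟧ = ⟦e⟧(⟦v⟧), ⟦a⟧ = γ(a), ⟦α⟧(f) = f(γ(α))
- ⟦μα.c⟧(s) = ⟦c⟧[α:=s], ⟦μ̃a.c⟧(f) = ⟦c⟧[a:=f]
- ⟦λa.v⟧(f,s) = (⟦v⟧[a:=f])(s), ⟦Λx.v⟧(d,s) = (⟦v⟧[x:=d])(s)
- ⟦(v₁,v₂)⟧(i,s) = ⟦vᵢ⟧(s), ⟦ιᵢv⟧(s₁,s₂) = ⟦v⟧(sᵢ)
- ⟦(t,v)⟧(s) = s(t,⟦v⟧), and ⟦⋆⟧ is the empty function
- ⟦v·e⟧(f) = ⟦e⟧(s ↦ f(⟦v⟧,s)), and likewise for πᵢe and t·e, with i or t in place of ⟦v⟧
- ⟦[e₁,e₂]⟧(f) = ⟦e₁⟧(s₁ ↦ ⟦e₂⟧(s₂ ↦ f(s₁,s₂)))
- ⟦Λ̃x.e⟧(f) = f((d,g) ↦ (⟦e⟧[x:=d])(g)), ⟦tp⟧(f) = f(∗)

By induction, each covalue E has a *value* ⌊E⌋ ∈ S(A) with ⟦E⟧(f) = f(⌊E⌋). Substituting E for α amounts to setting α:=⌊E⌋. With this observation, the two sides of each equation of §2.1 unfold to the same function. Thus ≈ preserves denotations.

A *witness* w for Θ is any family of functions w_M : Env_M(Θ)→R_M, one for each model. It is evidence that Θ is valid.

A *relation* ∼ between models M and N consists of:

- a relation between their domains, preserved by the function symbols;
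- a relation between their answer sets;
- a relation between S_P^M(**d**) and S_P^N(**d′**) whenever **d** ∼ **d′**.

It extends to all the sets above and to environments. Tuples are related componentwise. Related elements of a binary sum lie in the same summand. Functions are related if they send related arguments to related results. The identity relation extends to equality.

A witness is *parametric* if γ ∼ δ implies w_M(γ) ∼ w_N(δ), for every relation between models. By induction on expressions, denotations and values in related environments are related. In particular, every ⟦c⟧ is parametric.

### 2.3 Results

**Theorem 1 (constructive).** For every sequent Θ there is a map *reify* from arbitrary witnesses for Θ to cut-free derivations of Θ such that:

1. reify⟦c⟧ ≈ c for every derivation c;
2. c ≈ c′ if and only if ⟦c⟧ = ⟦c′⟧, if and only if reify⟦c⟧ = reify⟦c′⟧;
3. ⟦reify w⟧ = w if and only if w is parametric.

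Hence soundness is a bijection from derivations modulo ≈ onto parametric witnesses. The same holds for models over any fixed connected frame, and for the dual models with call-by-value equality. These variants are defined in §7.

For an infinite cardinal κ, a *κ-model* is a one-world model in which |R| = κ, and D and all S_P(**d**) have size at most κ.

**Theorem 2 (ZFC).** For every infinite κ, soundness is a bijection from derivations of Θ modulo ≈ onto the parametric witnesses defined only on κ-models.

**Corollary 3 (ZFC).** Let X be an infinite set. An element of the full simple type hierarchy over X, of any type, is λ-definable if and only if it is related to itself by the logical relation generated by every binary relation on X.

## 3. Normal forms

A hypothesis is *callable* if it is a variable, or a covariable of existential type. A context is *basic* if each of its hypotheses is callable or is a covariable of atomic type P(**t**).

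Each formula A has a finite set of *patterns* p. These are covalues built from distinct fresh names, which form a basic context extension Θ_p. Given a command c_p in Θ,Θ_p for each p, we define the *abstraction* {p↦c_p}, a term of type A. In the table, q and q′ range over the patterns of the relevant immediate subformulas.

| A | Patterns | Abstraction |
|---|---|---|
| P(**t**), ∃xB | β | μβ.c_β |
| ⊥ | tp | μα.c_tp |
| ⊤ | none | ⋆ |
| B→C | a·q | λa.{q↦c_{a·q}} |
| B∧C | πᵢq | ({q↦c_{π₁q}}, {q↦c_{π₂q}}) |
| B∨C | [q,q′] | μξ.⟨ι₁{q↦⟨ι₂{q′↦c_{[q,q′]}} ∥ ξ⟩} ∥ ξ⟩ |
| ∀xB | x·q | Λx.{q↦c_{x·q}} |

The patterns and abstractions for a variable a:A are those of A. A covariable α:∃xB has the single pattern (x,a), with a:B, and its abstraction is Λ̃x.μ̃a.c.

A *filler* for a callable hypothesis is a term or covalue that can be substituted for it. Write u⟨p⟩ for the cut between a filler u and a pattern p, in the appropriate order. Then

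(B) {p↦c_p}⟨pσ⟩ ≈ c_pσ,

(H) u ≈ {p↦u⟨p⟩}.

Here σ is any substitution for Θ_p that sends covariables to covalues. Both laws follow by induction on the formula: (B) from (μ) and (β), and (H) from (μ) and (η).

Semantically, a callable hypothesis h ranges over functions Arg(h)→R, where

Arg(a:A) = S(A), Arg(α:∃xB) = Σ_d F(B(d)).

Distributing products over sums gives a bijection

Arg(h) ≅ Σ_p Env(Θ_p). (1)

Two arguments are related exactly when they have the same pattern and related environments. Under (1), the abstraction {p↦c_p} is the function (p,δ) ↦ ⟦c_p⟧(γ,δ).

Let |A| count connectives and quantifiers. Give a:A the *rank* 2|A|+1 and α:A the rank 2|A|. Every hypothesis in a pattern of h has smaller rank than h.

In basic contexts we define normality inductively.

- A *normal command* is h⟨pσ⟩, with h callable, p a pattern of h, and σ a normal substitution for Θ_p.
- A *normal substitution* sends the individual variables in its domain to individual terms, atomic covariables to covariables, and callable hypotheses to normal abstractions.
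- A *normal abstraction* is {q↦c_q} with every c_q normal.

Normal commands are cut-free by inspection.

**Lemma 4.** Every command in a basic context is ≈ to a normal command.

*Proof.* Call a command *good* if it is ≈ to a normal command, and a filler *good* if it is ≈ to a normal abstraction.

(i) *Every callable hypothesis is good.* By (H), h ≈ {p↦h⟨p⟩}. The callable hypotheses of p are good by induction on rank.

(ii) *If c and σ are normal, then cσ is good.* Substituting individual terms and atomic covariables preserves normality, so assume that σ replaces only callable hypotheses. Induct on a bound for their ranks, and then on c = h⟨pτ⟩. By the inner induction, τσ is componentwise ≈ to a normal τ′. If σ does not replace h, we are done. Otherwise σ(h) = {p↦c_p}, and cσ ≈ c_pτ′ by (B). The hypotheses replaced by τ′ have smaller rank than h, so the outer induction applies.

A *good stack* is an instance of a formula's pattern in which atomic covariables are replaced by covariables and callable hypotheses by good fillers. Patterns are good stacks by (i). By (B) and (ii), the cut of a good term against a good stack is good. Conversely, by (H), a filler is good if its cuts against all patterns are good.

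(iii) Take an expression in any context, and replace all its free covariables by good stacks over a basic context. We claim that a command or term becomes good, and that a coterm e becomes such that ⟨u ∥ e⟩ is good for every good u. We induct on the expression, leaving the replacement implicit.

- Axioms, cuts, ⋆ and tp follow from the preceding observations.
- For μα.c, use ⟨μα.c ∥ p⟩ ≈ c[p/α] and the induction hypothesis.
- For μ̃a.c, use ⟨u ∥ μ̃a.c⟩ ≈ c[u/a], the induction hypothesis and (ii).
- Cut a right introduction of →, ∧, ∨ or ∀ against a pattern. By (β), the result is a cut of an immediate subterm against a pattern, which is good.
- For (t,v), the command ⟨(t,v) ∥ β⟩ becomes normal once v is replaced by a normal abstraction.
- For Λ̃x.e, the command ⟨(x,a) ∥ Λ̃x.e⟩ ≈ ⟨a ∥ e⟩ is good. So Λ̃x.e is a good filler, and hence a good stack.
- For L[e] with L one of v·□, πᵢ□, t·□, every L[q] is a good stack. So μα.⟨u ∥ L[α]⟩ is good. Apply (ς) and the induction hypothesis for e.
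- For [e₁,e₂], the same argument with L = [q,□] shows that every ⟨u ∥ [q,e₂]⟩ is good. So μα.⟨u ∥ [α,e₂]⟩ is good. Apply (ς) and the induction hypothesis for e₁.

In a basic context the identity replacement is allowed, which proves the lemma. ∎

**Lemma 5.** It suffices to prove Theorems 1 and 2 for basic contexts.

*Proof.* Let α:A be a covariable that is neither atomic nor existential. By (μ), (B) and (H), the maps

c ↦ (c[p/α])_p and (c_p)_p ↦ ⟨{p↦c_p} ∥ α⟩

are mutually inverse up to ≈. If the abstraction begins with μ, contract that redex, which only renames a covariable. The second map then preserves cut-freeness.

By (1), witnesses split into finite tuples in the same way, compatibly with denotation. A witness is parametric exactly when all its components are. Each component has one fewer offending covariable, so we can iterate. ∎

## 4. The head call of a parametric witness

Sections 4 and 5 treat two settings together. In the *constructive setting*, witnesses are defined on all one-world models, and a *tag set* is any set. In the *κ-setting*, we work in ZFC with κ-models, and a tag set is a set of size at most κ.

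We want to discover which hypothesis produces the answer of a witness, and on which argument. To do so, we make every hypothesis attach a record of the call to its answer. The record cannot contain the argument itself, because that argument lives over the enlarged answer set. We record its projection to the original model.

For a tag set Z, let M[Z] be M with the answer set replaced by R×(Z+1). Write ∗ for the extra tag. If M is a κ-model, so is M[Z]. On answers put

i(r) = (r,∗), j(r,z) = r.

Extend i and j to maps between the corresponding evidence sets of M and M[Z]. They are the identity on individuals and atomic evidence, and act componentwise on sums and products. On functions,

i(f) = i∘f∘j, j(f′) = j∘f′∘i.

**Lemma 6.**

(a) Let G be the relation from M[Z] to M that is the graph of j on answers, and equality on individuals and atomic evidence. In every evidence set, i(x) G x, and x′ G x implies j(x′) = x.

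(b) Let ∼ relate M to N, and let Q ⊆ Z×Z′. Relate M[Z] to N[Z′] as ∼ does on individuals and atomic evidence. Relate (r,z) to (r′,z′) when r ∼ r′ and either z Q z′ or z = z′ = ∗. Then both i and j send related elements to related elements.

*Proof.* In each part, prove the two assertions simultaneously by induction on the evidence set. Only function spaces need comment.

(a) If x′ G x, then i(f)(x′) = i(f(x)), which is G-related to f(x). So i(f) G f. If f′ G f, then f′(i(x)) G f(x). So j(f′(i(x))) = f(x), that is, j(f′) = f.

(b) Composites of related functions are related. ∎

Let Θ be basic and γ an environment in M. A *call* is an element (h,x) of

C(γ) = Σ_{h callable in Θ} Arg(h).

Two calls are related if they have the same h and related arguments.

**Lemma 7 (head call).** Let w be a parametric witness for Θ. There are calls θ(γ) ∈ C(γ), for all M and γ, such that:

(a) if θ(γ) = (h,x), then w(γ) = γ(h)(x);

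(b) γ ∼ δ implies θ(γ) ∼ θ(δ);

(c) if w is the denotation of a normal command h⟨pσ⟩, then θ(γ) consists of h and the value of pσ in γ.

*Proof.* Given a map k : C(γ)→Z into a tag set, define an environment γᵏ in M[Z]. It agrees with γ on individuals and atomic covariables, and

γᵏ(h)(x′) = ( γ(h)(j x′), k(h, j x′) ).

By Lemma 6(a), γᵏ G γ. So the first component of w(γᵏ) is w(γ).

Let Y be the set of all values γᵏ(h)(x′). Relate M[Z] to itself by Y×Y on answers, and by equality on individuals and atomic evidence. Then γᵏ is related to itself, so w(γᵏ) ∈ Y. In particular, the second component of w(γᵏ) lies in Z. Call it U_γ(k). We have shown:

There is a call (h,x) with w(γ) = γ(h)(x) and U_γ(k) = k(h,x). (2)

Now suppose that γ ∼ δ, and that k and k′ send related calls to Q-related tags. By Lemma 6(b), the two tagged environments are related. Hence

U_γ(k) Q U_δ(k′). (3)

Taking ∼ to be the identity and Q the graph of a map φ between tag sets gives

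U_γ(φ∘k) = φ(U_γ(k)). (4)

We claim that there is a unique call θ(γ) such that

U_γ(k) = k(θ(γ)) for all k. (5)

In the constructive setting, C(γ) is itself a tag set. Put θ(γ) = U_γ(id) and apply (4).

In the κ-setting, let 𝒰 consist of the subsets of C(γ) whose characteristic function U_γ sends to 1. By (4), for every Z₀ ⊆ Z,

k⁻¹(Z₀) ∈ 𝒰 if and only if U_γ(k) ∈ Z₀.

So every partition of C(γ) into at most κ pieces has a distinguished piece, and a union of pieces is in 𝒰 exactly when it includes that piece. Partitions into four pieces show that 𝒰 is an ultrafilter. Partitions into κ pieces show that it is κ⁺-complete.

We use the following standard facts [18, Chapter 10]. If a set C carries a nonprincipal κ⁺-complete ultrafilter, there is a measurable cardinal λ with κ < λ ≤ |C|. Every measurable cardinal is strongly inaccessible.

Since |C(γ)| is bounded by a finite iterate of exponentiation applied to κ, no such λ exists. So 𝒰 is principal, and its generator is the unique call satisfying (5).

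Say that k *isolates* θ(γ) if no other call has the same tag. Such a k exists: take the identity in the constructive setting, and a characteristic function in the κ-setting.

For (a), apply (2) and (5) with an isolating k.

For (b), take k and k′ isolating θ(γ) and θ(δ), and let Q be the image under k×k′ of the relation on calls. By (3) and (5), some pair of related calls has the tags of θ(γ) and θ(δ). By isolation, that pair is (θ(γ),θ(δ)).

For (c), let x′ and x be the values of pσ in γᵏ and γ. They are G-related, so j(x′) = x. Thus U_γ(k) = k(h,x) for all k, and uniqueness in (5) applies. ∎

## 5. Every parametric witness is a proof

**Proposition 8.** In either setting, every parametric witness w for a basic context Θ is the denotation of exactly one normal command, up to renaming of bound names.

*Proof.* Fix a set R₀ ⊇ ℕ with a retraction ν : R₀→ℕ. Take R₀ = ℕ in the constructive setting, and |R₀| = κ in the κ-setting.

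**Step 1: the head and its first-order data.** Define a model M_Θ. Its domain is the term algebra on the individual variables of Θ. Its answer set is R₀. The set S_P(**t**) consists of the covariables declared in Θ with type P(**t**).

Let γ₀ send each individual variable and atomic covariable to itself, and each callable hypothesis to the constant function 0. By (1), the call θ(γ₀) specifies:

- a callable hypothesis h and one of its patterns p;
- terms **t** for the individual variables **y** of p;
- for each atomic covariable β of p, a covariable α_β of Θ whose type is that of β with **t** substituted for **y**.

Let γ be any environment in any model M. Relate each individual term to its value under γ, each atomic covariable α to γ(α), and every answer to every answer. Then γ₀ ∼ γ. For callable hypotheses this is automatic, because the relation on answers is total.

By Lemma 7(b), θ(γ) therefore has the same h and p. Its individuals are the values of **t**, and its atomic components are the γ(α_β).

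**Step 2: the remaining components.** Let g be a callable hypothesis of p, with **t** substituted in its type. Write b_g(γ) : Arg(g)→R for the corresponding component of θ(γ). For each pattern q of g, define a witness for the basic context Θ,Θ_q by

w^{g,q}(γ,δ) = b_g(γ)(q,δ). (6)

It is parametric by Lemma 7(b).

Suppose that each of these finitely many witnesses is the denotation of a normal command c_{g,q}. Put

σ(**y**) = **t**, σ(β) = α_β, σ(g) = {q↦c_{g,q}}.

The value of pσ in γ is then the argument of θ(γ). By Lemma 7(a), w = ⟦h⟨pσ⟩⟧.

**Step 3: termination.** Let N be the model with answer set R₀ in which the domain and all atomic evidence sets are singletons. Its evidence sets do not depend on the individual terms occurring in a formula. By recursion on rank, give every callable hypothesis h a value in N:

ε(h)(p,δ) = 1 + Σ_g Σ_q ν( δ(g)(q,ε) ).

Here g ranges over the callable hypotheses of p, and q over the patterns of g. The inner ε is the environment for Θ_q given by the values already defined.

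Define the natural number ‖w‖ = ν(w_N(ε)). By Lemma 7(a) and (6),

‖w‖ = 1 + Σ_{g,q} ‖w^{g,q}‖. (7)

Existence now follows from Step 2 by induction on ‖w‖.

**Step 4: uniqueness.** Suppose that w = ⟦h⟨pσ⟩⟧ with h⟨pσ⟩ normal. Lemma 7(c) at γ₀ shows that w determines h, p, and the values of σ on individual variables and atomic covariables. If σ(g) = {q↦c_{g,q}}, the same lemma at arbitrary γ gives ⟦c_{g,q}⟧ = w^{g,q}. Conclude by induction on ‖w‖. ∎

**Proof of Theorem 2.** By Lemma 5, assume that Θ is basic. Proposition 8 gives surjectivity. Lemma 4 and the uniqueness in Proposition 8 give injectivity. ∎

**Proof of Corollary 3.** Definable elements are invariant, by induction on terms.

Conversely, let f be invariant, of type τ₁→⋯→τₙ→o, and put κ = |X|. Read simple types as formulas, with o read as ⊥. The bijections F(⊥) ≅ R and F(A→B) ≅ (F(A)→F(B)) identify the sets F(τ) with the full type hierarchy over R. They respect logical relations.

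For a κ-model, transport f along a bijection X ≅ R. The result does not depend on the bijection, since f is invariant under permutations. This gives a witness for a₁:τ₁,…,aₙ:τₙ. It is parametric, because any relation between two answer sets transports to a relation on X.

By Proposition 8, this witness is the denotation of a normal command. In this fragment, normal commands have the form ⟨a ∥ v₁·…·vₘ·tp⟩, where each vᵢ is λ**b**.μα.cᵢ with α unused and cᵢ normal. Translate such a command recursively to a(λ**b**.c₁)…(λ**b**.cₘ). The translation preserves denotations, so abstracting a₁,…,aₙ gives a λ-term defining f. ∎

## 6. Arbitrary witnesses

To define reify on non-parametric witnesses too, we need ordinary one-world completeness.

**Lemma 9 (Krivine).** Suppose that in every one-world model of [1], the existence of an environment for Θ implies explosion. Then Θ is derivable.

*Proof.* Let Ω be the proposition that Θ is derivable, and write X^⊥ for X⇒Ω.

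Let T₀ contain the left formulas of Θ, the negations of its right formulas, and a Henkin axiom Bₙ(yₙ)→∀xBₙ for each formula in an enumeration of the universal formulas. Choose yₙ fresh for Θ, for ∀xBₙ and for the earlier axioms. Then T₀⊢⊥ implies Ω. To see this, eliminate the Henkin axioms used, last first, by ⊢∃y(B(y)→∀xB), and replace undeclared variables by a constant.

Enumerate all formulas as Aₙ, and put

Tₙ₊₁ = Tₙ ∪ {Aₙ : (Tₙ,Aₙ⊢⊥)^⊥}, T = ⋃Tₙ.

Write [A] for T⊢A.

A derivation from Tₙ₊₁ uses finitely many assumptions. Either all of them lie in Tₙ, or the side condition for Aₙ holds. Induction on n therefore gives [⊥] ⇔ Ω.

Also [¬A] ⇔ [A]^⊥. The forward direction is clear. If [A]^⊥ holds, then so does the side condition for ¬A, since Tₙ,¬A⊢⊥ implies [A].

Classical tautologies and the Henkin axioms now give:

- [A] ⇔ [¬A]^⊥
- [A∧B] ⇔ [A] ∧ [B]
- [A∨B] ⇔ ([A]^⊥ ∧ [B]^⊥)^⊥
- [A→B] ⇔ ([A] ∧ [B]^⊥)^⊥
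- [∀xA] ⇔ ∀t [A(t)]
- [∃xA] ⇔ (∀t [A(t)]^⊥)^⊥

Take the model of all individual terms, with R = {∗ : Ω} and S_P(**t**) = {∗ : [¬P(**t**)]}. Inhabitation of F satisfies the same recursive equivalences. So under the identity assignment, F(A) is inhabited exactly when [A] holds.

Thus F(A) is inhabited for each left formula, and "S(A) is inhabited"^⊥⊥ holds for each right formula. When proving Ω, we may remove these finitely many double negations. This gives an environment, and the hypothesis yields Ω. ∎

**Proof of Theorem 1 for one world.** Assume that Θ is basic. Given any witness w, run the construction of Proposition 8 with recursion depth bounded by ‖w‖.

Once this bound is computed, the construction uses only models whose domains are term algebras. On these models it makes sense without parametricity, as follows.

- Define θ(γ) ∈ C(γ)+1 as the second component of w(γ^id).
- Fail if the bound is exhausted or θ(γ₀) = ∗. Otherwise read h, p, **t** and the α_β from θ(γ₀).
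- Test whether θ(γ) has head h, pattern p and the values of **t** as its individuals. This is decidable in a term algebra. If so, define w^{g,q}(γ,δ) by (6). Otherwise define it to be w(γ).
- Recurse on the w^{g,q}, and assemble the results as in Step 2.

This procedure either fails or returns a normal derivation of Θ. If it returns one, let that be reify w.

If it fails, Lemma 9 still applies, since w is a witness. By Lemma 4, a cut-free derivation exists. Let reify w be the first one in a fixed enumeration.

For parametric w, Step 1 and (7) show that the procedure does not fail. It returns the unique normal command denoting w. Since denotations are parametric, this proves (3) of the theorem.

By Lemma 4, any c is ≈ to a normal n. Then ⟦c⟧ = ⟦n⟧, so reify⟦c⟧ = n by uniqueness. This proves (1) of the theorem. Part (2) follows from part (1) and the soundness of ≈. ∎

## 7. Other frames and call-by-value

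### 7.1 Connected frames

Let K be an inhabited poset in which any two worlds are joined by a finite zigzag.

A *model over K* is defined as in §2.2, with functors K→Set in place of sets. A function at a world l is a natural family of functions at all l′ ≥ l. Relations are subfunctors, and related functions must send related arguments to related results at all later worlds. A witness gives a natural transformation Env→R for each model. The models of [1] over K are those with increasing domains and with evidence sets contained in a singleton.

Soundness and Lemma 6 hold with the same formulas.

In Lemma 7, take Z to be the functor of all calls over all assignments of individuals, and k the inclusion. Define θ(γ) as the second component of w(γᵏ). This is natural in the world. For γ at l, the set Y becomes the subfunctor of values taken at worlds above l. Statement (2) then shows that θ(γ) ∈ C(γ) and gives part (a). Statement (3), with Q the relation on calls, gives part (b).

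In Proposition 8, regard M_Θ and N as constant functors. All their evidence functors are constant, because a natural family between constant functors is determined by its component at l. Since K is connected, θ(γ₀) and ‖w‖ do not depend on the world.

For γ at l, use the relation of Step 1 at worlds above l. In addition, at every world, relate closed terms to their values and all answers to each other. This is a relation of models. Steps 1–3 now show that every parametric witness over K is a denotation.

Finally, restriction to constant models turns any witness over K into a one-world witness, and commutes with denotation. Define reify through this restriction. The three parts of Theorem 1 follow from the one-world case and the preceding paragraph. ∎

### 7.2 Call-by-value

Following [2], call-by-value is the mirror image of call-by-name. The mirror exchanges left and right, ∧ and ∨, ⊤ and ⊥, and ∀ and ∃. It sends implication to a difference connective B−A, meaning "B and not A".

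We define call-by-value equality and the dual models as the mirror images of ours. Thus strong forcing V(A) is primitive, refutation is V(A)→R, and

V(A→B) = (V(A)×(V(B)→R))→R.

It suffices to extend our proof to B−A.

Its terms are pairs (e,v), with e a coterm of type A and v a term of type B. Its covalues include λ̃α.e, with α:A and e of type B. The new equations are

- ⟨(E,v) ∥ λ̃α.e⟩ ≈ ⟨v ∥ e[E/α]⟩,
- E ≈ λ̃α.μ̃a.⟨(α,a) ∥ E⟩,
- ⟨(e,v) ∥ E⟩ ≈ ⟨μα.⟨(α,v) ∥ E⟩ ∥ e⟩.

They are validated by

- S(B−A) = (S(A)×F(B))→R,
- ⟦(e,v)⟧(k) = ⟦e⟧(s ↦ k(s,⟦v⟧)),
- ⌊λ̃α.e⌋(s,f) = (⟦e⟧[α:=s])(f).

Treat B−A like an existential formula. Its only formula pattern is a covariable, which is callable. The patterns of that covariable are (q,a), for q a pattern of A. Its abstraction is λ̃α.μ̃a.⟨{q↦c_q} ∥ α⟩, with a μ-redex contracted as in Lemma 5. The laws (B) and (H), the bijection (1) and the decrease of rank hold as before.

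Lemma 4(iii) has two new cases.

- The filler λ̃α.e is good, because its cut against (q,a) is ≈ to ⟨a ∥ e[q/α]⟩.
- For (e,v), every ⟨(q,v) ∥ β⟩ is good, so μα.⟨(α,v) ∥ β⟩ is good. The third equation and the induction hypothesis for e show that ⟨(e,v) ∥ β⟩ is good.

In Lemma 9, add the equivalence [B−A] ⇔ [B] ∧ [A]^⊥, which forcing also satisfies. The remaining arguments use only (1), ranks, and the construction of evidence sets from sums, products and function spaces. They are unchanged. This completes the proof of Theorem 1. ∎

## 8. Two hypotheses that cannot be weakened

Work classically in the context a:⊥→⊥, b:⊥. Its normal derivations denote exactly the maps (f,r) ↦ fⁿ(r), for n ∈ ℕ.

*Unary predicates and isomorphisms do not suffice.* The witness that returns r when R is finite, and f(r) otherwise, preserves both. It is not a denotation.

*Finite answer sets do not suffice.* On such sets consider (f,r) ↦ f^{|R|!}(r), the idempotent power (compare [19]). It is parametric, because on any two finite sets it agrees with one common iterate. It is not a single iterate on all finite sets. A cycle of length n+1 rules out each n ≥ 1, and a constant map rules out n = 0. So the cardinal in Theorem 2 must be infinite.
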